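\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ac}{\mathcal A}
\newcommand{\Aloc}{\mathcal A^{\rm loc}}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Rb}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Sharp $L^p$-improving and Sparse Bounds for Kor\'anyi Spheres
on Free Two-step Nilpotent Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the free two-step nilpotent Lie group with $v\geq4$ generators, we determine, up to its boundary, the set of exponents for which the local maximal function over Kor\'anyi spheres maps $L^p$ to $L^q$. This set is a pentagon for $v=4,5$ and a hexagon for $v\geq6$. The global maximal function satisfies sparse bounds in the same range.
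\end{abstract}

\paragraph{Key words.}
spherical maximal functions, free nilpotent groups, $L^p$-improving estimates, sparse bounds, Strichartz estimates.

\section{Introduction}

We begin with a review of spherical maximal inequalities and the statement of the main theorem. Section~\ref{sec_def} fixes the notation and cuts the spherical measure into pieces. In Section~\ref{sec_max} the main theorem is deduced from two $L^2$-estimates for these pieces. Those estimates are proved in Section~\ref{sec_L2}, with tools prepared in Section~\ref{sec_tools}.

\subsection{Earlier work on spherical maximal functions}

\paragraph{Euclidean spheres.}
The spherical maximal function on $\Rb^n$ is bounded on $L^p$ exactly for $p>n/(n-1)$, by Stein \cite{stein} and Bourgain \cite{bourgain}. When the radii are restricted to $[1,2]$, it also maps $L^p$ to $L^q$ for some $q>p$. Schlag \cite{schlag} and Schlag and Sogge \cite{schlag_sogge} found the range up to its boundary; for $n\geq3$ it is a quadrilateral. Lacey \cite{lacey} showed that these local estimates yield sparse bounds, and hence weighted inequalities, for the global operator.

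\paragraph{Heisenberg groups.}
Cowling \cite{cowling} obtained the sharp $L^p$-inequalities for Kor\'anyi spheres. Srivastava \cite{srivastava} found the $L^p\to L^q$ range on $\mathbb H^k$, $k\geq2$, again a quadrilateral. For horizontal spheres, the sharp $L^p$-inequalities are in \cite{muller_seeger,narayanan} and the $L^p\to L^q$ range is in \cite{rss}.

\paragraph{Other two-step groups.}
Schmidt \cite{schmidt} treated hypersurfaces with non-vanishing rotational curvature. Ryu and Seeger \cite{ryu_seeger} proved the sharp $L^p$-inequalities for horizontal spheres on all two-step groups of horizontal dimension at least three. Neither theorem covers the Kor\'anyi sphere of the free group $N_v$. For that sphere, Fischer \cite{fischer} proved $L^p$-boundedness when $v\geq4$ and $p>2h/(2h-1)$, with $h$ the largest integer below $v(v-1)/4-1$. We are not aware of earlier off-diagonal or sparse estimates in this setting.

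\subsection{The main result}

Let $n=v(v+1)/2$ be the dimension of $N_v$. Let $\Ac$ be the Kor\'anyi spherical maximal function, and $\Aloc$ its version with radii in $[1,2]$. Put $\alpha=1-1/p$, $\beta=1/q$, and
\begin{align*}
\ell_0&=\alpha+n\beta,\\
\ell_1&=\tfrac14\big((v^2-2v+8)\alpha+(v^2+2v-2)\beta\big),\\
\ell_2&=\tfrac14(v^2+2)(\alpha+\beta),\\
\ell_3&=\tfrac14\big((v^2+2v)\alpha+(v^2-2v+4)\beta\big),\\
\ell_4&=n\alpha .
\end{align*}
Define
$$
\Tc_v=\{(1/p,1/q)\in[0,1]^2:\ p\leq q\ \text{ and }\ \ell_j\geq1\ \text{ for }0\leq j\leq4\}.
$$

\begin{thm}\label{mainthm}
Let $v\geq4$ and $1\leq p,q\leq\infty$.
\begin{itemize}
\item[a)] If $(1/p,1/q)$ is interior to $\Tc_v$, then $\Aloc$ maps $L^p(N_v)$ to $L^q(N_v)$, and $\Ac$ satisfies a $(p,q')$ sparse bound.
\item[b)] If $(1/p,1/q)\notin\Tc_v$, then $\Aloc$ does not map $L^p(N_v)$ to $L^q(N_v)$. If moreover $p<q$, the sparse bound fails too.
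\end{itemize}
\end{thm}

The standard consequences of a sparse bound \cite{bfp} give:

\begin{cor}\label{cor_weights}
In case a), $\Ac$ is bounded on $L^s(W)$ for $p<s<q$ and all weights $W\in A_{s/p}\cap RH_{(q/s)'}$. In particular $\Ac$ is bounded on $L^s(N_v)$ for every $s>n/(n-1)$.
\end{cor}

The unweighted case already contains the theorem of \cite{fischer}, since $2h\leq n-v-3$. Theorem~\ref{mainthm} does not decide the boundary points of $\Tc_v$ off the diagonal. As in \cite{fischer}, the case $v=3$ is not treated.

For $v\geq6$ the set $\Tc_v$ is a hexagon. For $v=4,5$ the condition $\ell_1\geq1$ is redundant. For instance, $\Tc_4$ has the vertices
$$
(0,0),\quad(\tfrac9{10},\tfrac9{10}),\quad(\tfrac9{10},\tfrac2{15}),\quad(\tfrac89,\tfrac19),\quad(\tfrac{70}{81},\tfrac7{81}).
$$
The conditions on $\ell_0$ and $\ell_4$ are those of $\Rb^n$. The other three come from the \emph{poles} of the sphere, that is, its points in the centre of $N_v$. The poles responsible are those represented by matrices of rank two.

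Following \cite{iosevich,srivastava}, we decompose the sphere according to the distance from the poles. Near the poles, we reduce the problem to a Euclidean Strichartz estimate. Its fixed-time part rests on a convolution theorem of Gressman \cite{gressman}. Its decay in time comes from caps adapted to the top spectral subspace of the central frequency, which are summed by bilinear interpolation.

\section{Definitions and Notations}\label{sec_def}

\subsection{The group}

Let $\Zc_v$ be the space of real skew-symmetric $v\times v$ matrices, with $\langle\tau,u\rangle=\sum_{i<j}\tau_{ij}u_{ij}$. Its dimension is $m=v(v-1)/2$, so $n=v+m$. For $x,y\in\Rb^v$ put $x\wedge y=xy^T-yx^T$; then
$$\langle\tau,x\wedge y\rangle=x\cdot\tau y .$$
For a subspace $V$, let $\Zc(V)$ be the span of the $x\wedge y$ with $x,y\in V$.

The group $N_v$ is $\Rb^v\times\Zc_v$ with Lebesgue measure, and with the law and dilations
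$$
(x,u)(y,w)=(x+y,\,u+w+\tfrac12x\wedge y),\qquad t.(x,u)=(tx,t^2u).
$$
The Kor\'anyi norm is $F^{1/4}$, where $F(x,u)=|x|^4+|u|^2$.

\subsection{Maximal functions and sparse bounds}

Up to a constant, the polar measure of the unit sphere is $\mu=\delta_0(F-1)$. A subscript $t$ denotes the mass-preserving dilate, so $\mu_t=t^{4-v^2}\delta_0(F-t^4)$. With $f*k(g)=\int f(h)k(h^{-1}g)\,dh$, we set
$$
\Ac f=\sup_{t>0}|f*\mu_t|,\qquad \Aloc f=\sup_{1\leq t\leq2}|f*\mu_t| .
$$

Write $\langle f\rangle_{B,p}=|B|^{-1/p}\|f\one_B\|_p$. A family of Kor\'anyi balls is \emph{sparse} if its members $B$ contain pairwise disjoint sets of measure at least $c|B|$, for a fixed $c>0$. A \emph{$(p,q')$ sparse bound} is the inequality
$$
\int\Ac f\,|\varphi|\leq C\sup_{\mathcal S\text{ sparse}}\ \sum_{B\in\mathcal S}|B|\,\langle f\rangle_{B,p}\langle\varphi\rangle_{B,q'}
$$
for bounded compactly supported $f$ and $\varphi$.

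\subsection{Pieces of the measure}

Fix an even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $\chi_1(s)=\chi(s)-\chi(2s)$. Fix a small dyadic number $r_0$. For dyadic $\la\geq r_0^{-4}$ and dyadic $r\in[\la^{-1/4},r_0]$, put
$$
\mu^{\la,r}=\chi_1(|x|/r)\,\chi_1(|D_u|/\la)\mu ,
$$
with $\chi(|x|/r)$ in place of $\chi_1(|x|/r)$ for the smallest $r$. The part away from the poles gets the label $r=1$:
$$
\mu^{\la,1}=\big(1-\chi(|x|/r_0)\big)\,\chi(4F-4)\int e^{i\sigma(F-1)}\chi_1(\sigma/\la)\,\frac{d\sigma}{2\pi}.
$$
Then $\mu-\sum_{\la,r}\mu^{\la,r}$ is a Schwartz function. For $1\leq t\leq2$ and every $N$,
\begin{equation}\label{pointwise}
\|\mu_t^{\la,r}\|_1\lesssim1,\qquad
|\mu_t^{\la,r}|+\la^{-1}|\nabla\mu_t^{\la,r}|\lesssim\la\,\one_{|x|\lesssim r}\,(1+|u|)^{-N}.
\end{equation}
Let $M^{\la,r}f=\sup_{1\leq t\leq2}|f*\mu_t^{\la,r}|$.

We write $A\lessapprox B$ if $A\leq C_\eta\la^\eta B$ for every $\eta>0$, and $\Lambda$ stands for an arbitrarily small fixed power of $\la$. A kernel is \emph{negligible} on a set if its restriction to that set has $L^1$ and $L^\infty$ norms $O(\la^{-N})$ for every $N$. In statements whose large parameter is called $R$, these conventions refer to $R$.

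\subsection{The $L^2$-estimates}

Whenever $\eps$ and $q$ occur together, they are related by
$$\eps=1-2/q .$$
We put
\begin{align*}
\gamma_0&=\eps(v+2)-2,&\gamma_1&=\eps(v^2+2)-2(v-1),\\
\gamma_2&=\eps(v^2+2v-2)-2v,&\gamma_3&=\eps v^2-2(v-2).
\end{align*}

\begin{thm}\label{thm_L2}
Let $v\geq4$.
\begin{itemize}
\item[a)] If $0\leq\eps\leq\frac2v$, then $\|M^{\la,r}\|_{q'\to2}^2\lessapprox\la^{2-n+n\eps}(1+r^{\gamma_3})$.
\item[b)] If $\frac2m\leq\eps\leq\frac2{v+1}$, then $\|M^{\la,r}\|_{2\to q}^2\lessapprox\la^{1-n+n\eps}(r^{\gamma_0}+r^{\gamma_1}+r^{\gamma_2})$.
\end{itemize}
\end{thm}

\section{Proof of the maximal estimates}\label{sec_max}

In this section we take Theorem~\ref{thm_L2} for granted and prove Theorem~\ref{mainthm}.

\subsection{Interpolation}

We claim that $\|M^{\la,r}\|_{p\to q}\lessapprox1$ at every vertex of $\Tc_v$.

For $p=q=\infty$ this is (\ref{pointwise}). Also by (\ref{pointwise}), $\|M^{\la,r}\|_{1\to1}\lesssim\la r^v$. Theorem~\ref{thm_L2}.a) gives
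\begin{equation}\label{L2L2}
\|M^{\la,r}\|_{2\to2}\lessapprox\la^{1-n/2}r^{2-v}\leq\la^{(2-v^2)/4}.
\end{equation}
Interpolation with weight $2/n$ on the first bound in (\ref{L2L2}) proves the claim at $p=q=n/(n-1)$.

The other vertices are the corners of the broken line $\ell=1$, where $\ell=\min_j\ell_j$. We have $\ell=\min(\ell_3,\ell_4)$ for $\alpha\leq\beta$, and $\ell=\min(\ell_0,\ell_1,\ell_2)$ for $\alpha\geq\beta$. Direct computation shows that
\begin{align}
\ell_3&=\ell_4+\gamma_3/8&&\text{at }(\alpha,\beta)=(\tfrac{1-\eps}2,\tfrac12),\label{rayA}\\
\ell_j&=\ell_0+\gamma_j/8\quad(j=1,2)&&\text{at }(\alpha,\beta)=(\tfrac12,\tfrac{1-\eps}2).\label{rayB}
\end{align}
Hence the corners lie on the rays from $(\alpha,\beta)=(0,0)$ through the following points.
\begin{itemize}
\item The point (\ref{rayA}) with $\eps=0$.
\item The point (\ref{rayA}) with $\eps=2(v-2)/v^2$, where $\gamma_3=0$.
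\item The point (\ref{rayB}) with $\eps=\max\big(\frac{2(v-1)}{v^2+2},\frac{2v}{v^2+2v-2}\big)$, where $\min(\gamma_1,\gamma_2)=0$ and $\gamma_0\geq0$.
\item If $v\geq6$, the point (\ref{rayB}) with $\eps=\frac1{v-2}$, where $\gamma_1=\gamma_2\leq\min(0,\gamma_0)$.
\end{itemize}
All these values of $\eps$ are allowed in Theorem~\ref{thm_L2}. As $r\geq\la^{-1/4}$, that theorem bounds the norm of $M^{\la,r}$ at each of these points by $\lessapprox\la^{1-\ell}$, and $\ell>1$ there. At the origin, $\|M^{\la,r}\|_{1\to\infty}\lesssim\la$ by (\ref{pointwise}). Since $\ell$ is linear on each ray, interpolation proves the claim.

An interior point of $\Tc_v$ is a convex combination of the vertices and of $(\frac12,\frac12)$, with positive weight on the latter. So (\ref{L2L2}) gives, at such a point, some $\eta_0>0$ with
\begin{equation}\label{decay}
\sum_r\|M^{\la,r}\|_{p\to q}\lesssim\la^{-\eta_0}.
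\end{equation}
Summation over $\la$ shows that $\Aloc$ maps $L^p$ to $L^q$.

\subsection{Sparse bounds}

We adapt the stopping-time argument of \cite{lacey}. Fix an interior point of $\Tc_v$.

Let $b=\sum b_P$, where the $b_P$ have mean zero and live on disjoint sets, each contained in a ball of radius $\kappa\lesssim1$. The gradient bound in (\ref{pointwise}) gives $\|M^{\la,r}b\|_q\lesssim\kappa\la^2\|b\|_p$, and the Schwartz remainder contributes $O(\kappa)\|b\|_p$. Together with (\ref{decay}), this yields some $\eta>0$ with
\begin{equation}\label{regularity}
\|\Aloc b\|_q\lesssim\kappa^{\eta}\|b\|_p .
\end{equation}

Take a system of dyadic cubes $I$ in $N_v$ \cite{christ}, with side lengths $l(I)\in L^{\mathbb Z}$, $L>1$. Put $\Ac_If=\sup_{l(I)\leq t\leq Ll(I)}|f*\mu_t|$. On $I$, this function depends only on the values of $f$ in a ball $I^\circ\supset I$ of radius $O(l(I))$. Choose larger balls $I^*$, of radius $O(l(I))$, with the following property: if $I\subset I'$, every cube that meets $I^\circ$ and has side at most $l(I')$ lies in $I'^*$.

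We may assume that $f,\varphi\geq0$ and that the radii are restricted to a compact interval. Then there are finitely many cubes $I$, and disjoint sets $E_I\subset I$, with
$$\int\Ac f\,\varphi\leq\sum_I\int_{E_I}\Ac_If\,\varphi .$$
Consider the terms with $I$ inside a given cube $I_0$. Replace $f$ by $f\one_{I_0^*}$ and normalize $\langle f\rangle_{I_0^*,p}=\langle\varphi\rangle_{I_0^*,q'}=1$. Call $I\subset I_0$ \emph{bad} if $\langle f\rangle_{I^*,p}+\langle\varphi\rangle_{I,q'}>C_1$, and \emph{good} if it lies in no bad cube. For large $C_1$ the bad cubes cover at most half of $I_0$, by the Hardy--Littlewood inequality. It suffices to show that the good cubes contribute $O(|I_0|)$, since we can then iterate inside the maximal bad cubes.

Let $f=f_0+\sum b_P$ be the Calder\'on--Zygmund decomposition over the maximal cubes $P$ with $\langle f\rangle_{P,p}>C_2$, where $C_2\gg C_1$. The bounded function $f_0$ contributes $O(|I_0|)$. If $I$ is good and $P$ meets $I^\circ$, then $l(P)<l(I)$. Indeed, otherwise either $l(P)\geq l(I_0)$, or $P\subset I'^*$ for a good ancestor $I'$ of $I$ with $l(I')=l(P)$. In both cases $\langle f\rangle_{P,p}\lesssim C_1$, a contradiction.

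For $j\geq1$, let $b_{I,j}$ be the sum of the $b_P$ such that $P$ meets $I^\circ$ and $l(P)=L^{-j}l(I)$. By (\ref{regularity}) and scaling,
\begin{align*}
\int_{E_I}\Ac_Ib_{I,j}\,\varphi
&\lesssim L^{-j\eta}|I|\,\langle b_{I,j}\rangle_{I^*,p}\langle\varphi\one_{E_I}\rangle_{I,q'}\\
&\lesssim L^{-j\eta}\big(\|b_{I,j}\|_p^p+\|\varphi\one_{E_I}\|_{q'}^{q'}\big).
\end{align*}
The last step holds because both averages are $O(1)$ and $1/p+1/q'\geq1$. For fixed $j$, each $P$ occurs for $O(1)$ cubes $I$. The sum over good $I$ and over $j$ is therefore $O(|I_0|)$. This proves Theorem~\ref{mainthm}.a).

\subsection{Necessary conditions}

The condition $p\leq q$ follows from left invariance. Let $\delta$ be small. Suppose that $X,Y$ are bounded open sets, and that for each $g\in X$ the values $F(h^{-1}g)$, $h\in Y$, lie in a subinterval of $[1,16]$ of length $O(\delta)$. Averaging in $t^4$ over this interval gives $\Aloc\one_Y\gtrsim|Y|/\delta$ on $X$. So an $L^p\to L^q$ bound implies
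\begin{equation}\label{test}
|Y|^\alpha|X|^\beta\lesssim\delta .
\end{equation}
A sparse bound with $p<q$ also implies (\ref{test}), provided that $X$ and $Y$ stay in a fixed ball. Indeed, a ball meeting both sets has radius $\gtrsim1$, and a sparse family contains $O(1)$ such balls of each dyadic size. The sparse form of $(\one_Y,\one_X)$ is thus $O(|Y|^{1/p}|X|^{1/q'})$.

It remains to find, for each $j$, such sets with $|Y|^\alpha|X|^\beta\approx\delta^{\ell_j}$. Let $B_\delta$ be the Euclidean ball of radius $\delta$ about $0$. For $j=0$ take $X=B_\delta$ and $Y=\{|F-2|<\delta\}$. For $j=4$ take $Y=B_\delta$ and $X=\{2<F<3\}$.

For $j=1,2,3$, write $g=(x,u)$ and $h=(y,w)$. Split $x=(x',x'')\in\Rb^2\times\Rb^{v-2}$. Split $u=(u_0,u',u'')$, where $u_0=u_{12}$ and $u'$ consists of the $2(v-2)$ entries $u_{il}$ with $i\leq2<l$. Split $y$ and $w$ likewise. In all three cases we require
$$
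|x''|,|y''|<\delta^{1/4},\qquad|u''|,|w''|<\delta^{1/2},\qquad\big|4w_0-|w'|^2\big|<\delta ,
$$
and we impose the following upper bounds:
$$
\begin{array}{c|ccc|cc}
&|x'|&|u'|&|u_0-2|&|y'|&|w'|\\\hline
j=1&\delta^{1/2}&\delta^{3/4}&\delta^{1/2}&\delta^{1/2}&\delta^{1/4}\\
j=2&\delta^{3/4}&\delta^{1/2}&1/2&\delta^{1/4}&\delta^{1/2}\\
j=3&\delta^{1/2}&\delta^{1/4}&1/2&\delta^{1/2}&\delta^{3/4}
\end{array}
$$
The case $j=2$ is the analogue of the Knapp example in \cite{srivastava}.

We have $(x\wedge y)_0=O(\delta)$ and $(x\wedge y)''=O(\delta^{1/2})$. The block $(x\wedge y)'$ is $O(\delta^{1/2})$ for $j=2$, and $O(\delta^{3/4})$ otherwise. Hence
$$
F(h^{-1}g)=(u_0-w_0)^2+|u'|^2+|w'|^2+O(\delta)=u_0^2+|u'|^2+O(\delta),
$$
as required. The doubly primed variables contribute the factor $\delta^{(v-2)^2/4}$ to each of $|X|$ and $|Y|$. Multiplying by the remaining side lengths gives $|Y|^\alpha|X|^\beta\approx\delta^{\ell_j}$. This proves Theorem~\ref{mainthm}.b).

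\section{A Convolution Estimate and a Spectral Lemma}\label{sec_tools}

\subsection{Convolution with the measure on $(z,z\wedge y)$}

In this subsection convolutions and Fourier transforms are Euclidean. A bilinear map $\Gamma$ is \emph{semistable} if the norms of the maps $C\Gamma(A\,\cdot,B\,\cdot)$, with $\det A=\det B=\det C=1$, are bounded away from zero.

\begin{thm}[Gressman {\cite[Theorem 2]{gressman}}]\label{thm_gressman}
Let $\Gamma:\Rb^K\times\Rb^K\to\Rb^L$ be symmetric, bilinear and semistable, and let $\Omega\subset\Rb^K$ be a ball. Then
$$G\mapsto\int_\Omega G\big(\cdot-(s,\Gamma(s,s))\big)\,ds$$
maps $L^{q'}(\Rb^{K+L})$ to $L^q(\Rb^{K+L})$ for $\eps=K/(K+2L)$.
\end{thm}

The statement in \cite{gressman} covers general polynomial Radon-like transforms, with a cutoff near one point. For a convolution, translations and parabolic dilations remove the cutoff. Smaller values of $\eps\geq0$ follow by interpolation.

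For $d\geq1$, let $\varrho_\zeta$ be the image in $\Rb^d\times\Zc_d$ of Lebesgue measure on the set $\{\zeta\leq|z|\leq2\zeta,\ |y|\leq C\}$ under $(z,y)\mapsto(z,z\wedge y)$.

\begin{lem}\label{lem_conv}
If $0\leq\eps\leq\min(1,2/d)$, then $\|\varrho_\zeta*G\|_q\lesssim\zeta^{d-\eps d(d+1)/2}\|G\|_{q'}$.
\end{lem}

\begin{proof}
By isotropic scaling, take $\zeta=1$. For $d\leq2$ the measure has a bounded, compactly supported density. Let $d\geq3$. By symmetry we may restrict to $|z_1|\geq d^{-1/2}$. Write $z=z_1(1,a)$ and $y=y_1(1,a)+(0,b)$, with $a,b\in\Rb^{d-1}$. The coordinates of $(z,z\wedge y)$ are then $z_1(1,a,b,a\wedge b)$.

Let $\Gamma$ be the polarization of $(a,b)\mapsto a\wedge b$. Here $K/(K+2L)=2/d$. If $\Gamma$ is semistable, we conclude by Theorem~\ref{thm_gressman} for each fixed $z_1$ and Young's inequality in $z_1$.

The map $\Gamma$ is equivariant for $O(d-1)\times O(2)$, which acts irreducibly on $\Rb^{d-1}\otimes\Rb^2$ and on $\Zc_{d-1}$. By Schur's lemma, in any three orthonormal bases, the weights $\Gamma_{ijl}^2$ have uniform marginals in each of the three indices. By the arithmetic-geometric mean inequality, diagonal matrices $A,B,C$ of determinant one cannot decrease $\sum\Gamma_{ijl}^2$. The singular value decomposition now gives semistability.
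\end{proof}

\begin{cor}\label{cor_conv}
Let $d\geq0$ and $0\leq\eps<2/(d+1)$, $\eps\le1$. If $G(x,u)$ is supported where $|x|\lesssim\zeta$, then
$$
\int_{|y|\leq C}\int_{\Zc_d}|\hat G(\tau y,\tau)|^2\,d\tau\,dy\lesssim\zeta^{d-\eps d(d+1)/2}\|G\|_{q'}^2 .
$$
\end{cor}

\begin{proof}
The case $d=0$ is trivial. Otherwise, by Plancherel's formula in $\tau$, the left side is a constant times
$$\int_{|y|\leq C}\int G(x,u)\,\overline{G(x+z,u-z\wedge y)}\,dx\,du\,dz\,dy .$$
Sum Lemma~\ref{lem_conv} over the dyadic sizes of $|z|\lesssim\zeta$.
\end{proof}

\subsection{The top part of a skew-symmetric matrix}\label{subsec_top}

Fix $\theta_*\in\Zc_v$ with $|\theta_*|=1$. Let $2k$ be the multiplicity of the largest eigenvalue of $-\theta_*^2$, and let $d=v-2k$. For $\theta$ near $\theta_*$, let $P_\theta$ be the spectral projection of $-\theta^2$ for its $2k$ largest eigenvalues, and put $\theta^+=\theta P_\theta/|\theta P_\theta|$. Both depend smoothly on $\theta$.

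Let $\nu\in\Zc_v$ be a unit matrix of rank $2k$ near $\theta_*^+$. Denote its range by $V_\nu$, and the orthogonal projection onto $V_\nu$ by $P_\nu$. Put
$$L_\nu=\Rb\nu\oplus\Zc(V_\nu^\perp),$$
and let $\Pi_\nu$ be the orthogonal projection of $\Zc_v$ onto $L_\nu^\perp$. The dimension of $L_\nu^\perp$ is
$$J=m-1-d(d-1)/2=2kv-2k^2-k-1\geq2v-4 .$$

\begin{lem}\label{lem_top}
For $\theta$ near $\theta_*$ and $\nu$ near $\theta_*^+$, we have $|\Pi_\nu\theta|\approx|\theta^+-\nu|$.
\end{lem}

\begin{proof}
We have $\theta\in L_{\theta^+}$, and $\Pi_\nu$ is smooth in $\nu$. This gives $\lesssim$. Conversely, $\theta'=\theta-\Pi_\nu\theta$ is close to $\theta_*$ and commutes with $P_\nu$, which is close to $P_{\theta_*}$. By the spectral gap, $P_{\theta'}=P_\nu$, so $\theta'^+=\nu$. As $\theta\mapsto\theta^+$ is Lipschitz, $\gtrsim$ follows.
\end{proof}

\section{The $L^2$-estimates}\label{sec_L2}

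We now prove Theorem~\ref{thm_L2}. Let $\phi_t(x)=\sqrt{t^4-|x|^4}$. Consider the operators $U_tf=f*k_t$ with
\begin{align}
k_t(g)&=\int e^{i\sigma(F(g)-t^4)}a(t,g,\sigma/\la)\,d\sigma&&(r=1),\label{kE}\\
k_t(x,u)&=\la^{-\frac{m-1}2}\int e^{i\langle\tau,u\rangle+i|\tau|\phi_t(x)}a(t,x/r,\tau/\la)\,d\tau&&(r\leq r_0).\label{kP}
\end{align}
The amplitudes range over a bounded subset of $C_c^\infty$. In (\ref{kE}) they are supported where $|x|\gtrsim1$ and $\sigma\approx\la$. In (\ref{kP}) they are supported where $|\tau|\approx\la$ and $|x|\approx r$, or $|x|\lesssim r$ for the smallest $r$.

Both $\mu_t^{\la,r}$ and $\la^{-1}\partial_t\mu_t^{\la,r}$ are sums of such kernels and their complex conjugates. For $r\leq r_0$ this follows from the asymptotics of the Fourier transform of a sphere in $\Rb^m$. The two classes of operators are stable under transposition. Sobolev's inequality in $t$ passes from the $L^q$ norm in $(g,t)$ to the $L^q$ norm of the supremum in $t$, at the cost $\la^{1/q}$. So Theorem~\ref{thm_L2} follows from the two estimates
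\begin{align}
\|U_t^*G\|_2^2&\lessapprox\la^{1-n+n\eps}(1+r^{\gamma_3})\|G\|_{q'}^2,\label{fixed}\\
\Big\|\int_1^2U_t^*G_t\,dt\Big\|_2^2&\lessapprox\la^{1-n+n\eps}\la^{\eps-1}(r^{\gamma_0}+r^{\gamma_1}+r^{\gamma_2})\|G\|_{L^{q'}(dg\,dt)}^2,\label{strichartz}
\end{align}
in the ranges of parts a) and b) respectively.

We use the $TT^*$ method of Tomas, Stein and Strichartz (see \cite{stein_book}). The operator $U_tU_s^*$ is convolution with
$$K_{t,s}(g)=\int k_t(hg)\overline{k_s(h)}\,dh .$$
If $\|U_tU_s^*\|_{q'\to q}\leq\kappa(t-s)$, Young's inequality bounds the left side of (\ref{strichartz}) by $\|\kappa\|_{q/2}\|G\|_{q'}^2$. Note that $q/2=1/(1-\eps)$.

\subsection{Away from the poles}

Let $r=1$ and $T=|t-s|$, and let $\|g\|$ be the Euclidean norm. We claim that
\begin{equation}\label{KE}
|K_{t,t}(g)|\lesssim\la(1+\la\|g\|)^{-N},\qquad|K_{t,s}(g)|\lesssim\la(1+\la T)^{1-m/2}.
\end{equation}
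The first bound gives $\|U_t\|_{2\to2}^2\lesssim\la^{1-n}$. By interpolation,
$$\|U_tU_s^*\|_{q'\to q}\lesssim\la^{1-n+n\eps}(1+\la T)^{-\eps(m-2)/2}.$$
This implies (\ref{fixed}), and also (\ref{strichartz}) for $\eps\geq2/m$.

To prove (\ref{KE}), write $K_{t,s}(g)$ as an integral in $(h,\sigma,\sigma')$ with the phase
$$\Psi=\sigma(F(hg)-t^4)-\sigma'(F(h)-s^4).$$
Put $\varsigma=|\sigma-\sigma'|/\la$, $D=\|g\|+T+\varsigma$, and
$$\Ec=\la^{-1}|\nabla_h\Psi|+|F(hg)-F(h)-t^4+s^4| .$$
For fixed $\sigma-\sigma'$, all derivatives of $\Psi/\la$ in $(h,\sigma/\la)$ are $O(D)$, and its gradient has size $\Ec$. Since $|\nabla F|\gtrsim1$ on the support,
\begin{equation}\label{E1}
T+\varsigma\lesssim\Ec+\|g\| .
\end{equation}

Let $g=(z,u)$, $h=(y,w)$ and $\Delta=hg-h=(z,u+\frac12y\wedge z)$. Then $\|\Delta\|\approx\|g\|$, and $\Delta$ does not change when $h$ moves in the direction $\Delta$. As $|y|,|y+z|\gtrsim1$, the convexity of $F$ gives
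\begin{align*}
\Delta\cdot\nabla_h\Psi&=\sigma\,\Delta\cdot\nabla F(h+\Delta)-\sigma'\Delta\cdot\nabla F(h)\\
&\geq(\sigma-\sigma')(F(hg)-F(h))+c\la\|\Delta\|^2 .
\end{align*}
Therefore
\begin{equation}\label{E2}
\|g\|^2\lesssim\|g\|\Ec+\varsigma|F(hg)-F(h)| .
\end{equation}

If $T=0$, insert $|F(hg)-F(h)|\leq\Ec$ in (\ref{E2}). If $\varsigma\leq cT$ with $c$ small, insert $|F(hg)-F(h)|\lesssim\|g\|$. In both cases (\ref{E1}) and (\ref{E2}) give $\Ec\gtrsim D$, so the integral in $(h,\sigma)$ is $O(\la(1+\la D)^{-N})$.

If $\varsigma>cT$, we use instead that $\Psi$ is quadratic in $w$, with Hessian $2(\sigma-\sigma')\mathrm{Id}$. The integral in $(h,\sigma)$ is then $O(\la(1+\la\varsigma)^{-m/2})$. Integration in $\sigma-\sigma'$ gives (\ref{KE}).

\subsection{Near the poles}

For $r\leq r_0$ we rely on a Euclidean model. Let $a_1\in C_c^\infty(\Rb^v)$ and $a_2\in C_c^\infty(\Zc_v\setminus\{0\})$ be non-negative. For $R\geq1$ and $T\in\Rb$, put
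$$
B_T(G,H)=\iint e^{iT|\tau|}\hat G(\tau y,\tau)\,\overline{\hat H(\tau y,\tau)}\,a_1(y)a_2(\tau/R)\,dy\,d\tau ,
$$
where the hat is the Euclidean Fourier transform on $\Rb^v\times\Zc_v$. Let $\|B_T\|$ be the norm of this form on pairs of $L^{q'}$ functions supported in $\{|x|\leq1\}$.

\begin{prop}\label{prop_model}
Let $v\geq4$.
\begin{itemize}
\item[a)] If $0\leq\eps\leq\frac2v$, then $\|B_T\|\lessapprox R^{-2+v\eps}+R^{-v+n\eps}$ for all $T$.
\item[b)] If $0\leq\eps\leq\frac2{v+1}$, then $\|B_T\|\lessapprox R^{-2+v\eps}|T|^{-(v-3)\eps}$ for $C_0\leq|T|\leq R$, where $C_0$ is a large constant.
\end{itemize}
\end{prop}

This proposition is proved in the next subsection. Let us deduce (\ref{fixed}) and (\ref{strichartz}) from it. Put $\rho=(\la r^3)^{-1}\leq r$ and $T_1=(\la r^4)^{-1}\leq1$.

\subsubsection{The kernel}

Again let $T=|t-s|$. By Plancherel's formula in the centre,
$$
K_{t,s}(z,u)=c\la^{1-m}\iint e^{i\langle\tau,u+\frac12y\wedge z\rangle+i|\tau|\Phi(y)}\,
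a(t,\tfrac{y+z}r,\tfrac\tau\la)\,\overline{a(s,\tfrac yr,\tfrac\tau\la)}\,dy\,d\tau ,
$$
with $\Phi(y)=\phi_t(y+z)-\phi_s(y)$. We claim that
\begin{equation}\label{zloc}
K_{t,s}\text{ is negligible unless }|z|\lesssim\Lambda\rho+rT .
\end{equation}
For the smallest $r$ this is trivial, as $|z|\lesssim r\approx\rho$. Otherwise, integrate by parts in $y$ in the direction of $z$, along which $y\wedge z$ is constant. The function $\phi_t(x)-t^2$ vanishes to fourth order at $x=0$, and $-\nabla^2\phi_t(x)\gtrsim|x|^2$. So for $|z|\geq CrT$, the first derivative of $\Phi$ in this direction has size at least $cr^2|z|$, and the $j$-th is $O(r^{3-j}|z|)$. Each integration by parts gains $\rho/|z|$, which proves (\ref{zloc}).

In the region (\ref{zloc}), $\Phi=t^2-s^2+O(r^4T+\Lambda/\la)$. As $r_0$ is small, $|\Phi|\approx T$ when $T\geq C\Lambda/\la$. Stationary phase in $\tau$ then gives
\begin{equation}\label{KP}
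\|K_{t,s}\|_\infty\lessapprox\la r^v(1+\la T)^{-(m-1)/2}.
\end{equation}

\subsubsection{Short times}

Let $I\subset[1,2]$ be an interval of length at most $T_1/4$, and let $t_0\in I$. We estimate $\|\int_IU_t^*G_t\,dt\|_2$. Cut $G$ along a grid of $x$-cubes of diameter $\rho$. By (\ref{zloc}), each piece interacts with $O(\Lambda^v)$ others. Since $q'\leq2$, it suffices to treat one piece. By left invariance we may assume that $|x|\leq\rho$ on the support of $G$. Plancherel's formula shows that the square of the norm is
$$
c\la^{1-m}\iint\Big|\int_I\iint e^{-i\langle\tau,u+\frac12x\wedge y\rangle-it^2|\tau|}A(t,x,y,\tau)\,G_t(x,u)\,dx\,du\,dt\Big|^2dy\,d\tau ,
$$
where
$$
A=e^{-i|\tau|\psi}\,\overline{a(t,\tfrac{x-y}r,\tfrac\tau\la)},\qquad\psi=(\phi_t(x-y)-t^2)-(\phi_{t_0}(y)-t_0^2).
$$
The function $\psi$ and its derivatives in $y/r$ are $O(r^3\rho+r^4T_1)=O(1/\la)$. So $A$ is a smooth bump function of $(y/r,\tau/\la)$, uniformly in $(t,x)$. Expand it in a Fourier series in these variables, and absorb the rapidly decreasing coefficients into $G$. This replaces $A$ by a fixed cutoff in $(y/r,\tau/\la)$.

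Now rescale:
$$x\to\rho x,\quad y\to2ry,\quad\tau\to\la r^2\tau,\quad u\to u/(\la r^2),\quad t^2\to t/(\la r^2).$$
Expanding the square, we obtain the forms $B_T$ with $R=r^{-2}$ and $|T|\leq R$. The Jacobian in $(x,u)$ is $\la^{-n}r^{-v^2-2v}$. So the changes of variables other than time multiply the constant by
$$
\Theta=\la^{1-m}\,r^v(\la r^2)^m\,(\la^{-n}r^{-v^2-2v})^{1-\eps}=\la^{1-n+n\eps}r^{\eps(v^2+2v)-2v}.
$$

At a single time the same argument gives the constant
$$\Theta\|B_0\|\lessapprox\la^{1-n+n\eps}(r^{\gamma_3}+r^{v\eps}).$$
This proves (\ref{fixed}). On the interval $I$, Young's inequality and Proposition~\ref{prop_model} give the constant
$$
\Theta\,(\la r^2)^{\eps-1}\big(R^{-v+n\eps}+R^{-2+v\eps}+R^{-1+2\eps}\big)
=\la^{1-n+n\eps}\la^{\eps-1}(r^{\gamma_0}+r^{\gamma_1}+r^{\gamma_2}).
$$

\subsubsection{Long times}

Divide $[1,2]$ into such intervals, of length comparable to $T_1$. Pairs of equal or adjacent intervals are covered by the last estimate, again because $q'\leq2$. For the other pairs $T\gtrsim T_1$. Interpolating (\ref{KP}) with the case $\eps=0$ of (\ref{fixed}), we get
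$$
\|U_tU_s^*\|_{q'\to q}\lessapprox\la^{1-n+n\eps}r^{\eps(3v-4)-2(v-2)}(\la T)^{-\eps(m-1)/2}.
$$
For $\eps\geq2/m$, the $L^{q/2}$ norm of the right side over $T\gtrsim T_1$ is $O(\la^{1-n+n\eps}\la^{\eps-1}r^{\gamma_2})$. This proves (\ref{strichartz}).

\subsection{Proof of Proposition~\ref{prop_model}}

We have $B_T(G,H)=\iint G(X)\overline{H(\tilde X)}K(\tilde X-X)\,dX\,d\tilde X$, with
\begin{equation}\label{Kmodel}
K(z,u)=\iint e^{i\langle\tau,u+z\wedge y\rangle+iT|\tau|}a_1(y)a_2(\tau/R)\,dy\,d\tau .
\end{equation}

\subsubsection{Part a)}

By the Cauchy--Schwarz inequality we may take $T=0$. Cut $K$ into the part $|z|\leq1/R$, which we count with $\zeta=1/R$, and dyadic parts $\zeta\leq|z|\leq2\zeta$ with $1/R\leq\zeta\lesssim1$.

On the support of $a_2(\tau/R)$, the skew-symmetric matrix $\tau$ has two singular values of size $R$. So each part has $L^2$ operator norm at most
$$C\sup_\tau\int_{|z|\leq2\zeta}|\hat a_1(\tau z)|\,dz\lesssim R^{-2}\zeta^{v-2}.$$
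For $\eps=2/v$, each part has $L^{q'}\to L^q$ norm $O(\zeta^{-1})$. For the dyadic parts this is Lemma~\ref{lem_conv}, since they are dominated by $\varrho_\zeta$ convolved with a function of $u$ of bounded integral. For the first part it is Young's inequality, since there $|K|\lesssim R^m(1+R|u|)^{-N}$.

Interpolation gives the bound $R^{-2+v\eps}\zeta^{v-2-\eps m}$. Its values at $\zeta=1$ and $\zeta=1/R$ are the two terms in a).

\subsubsection{Part b): localization}

By symmetry we take $T>0$. By a finite partition of unity, we may assume that $|\tau/|\tau|-\theta_*|\leq c$ on the support of $a_2$. Here $\theta_*$ is a fixed unit matrix and $c=c(\theta_*)$ is small. We take $C_0\geq1/c$ and use the notation of Subsection~\ref{subsec_top}. Put
$$\delta=(RT)^{-1/2},\qquad\omega=T\delta=(R\delta)^{-1},\qquad\text{so that}\quad\delta\leq R^{-1/2}\leq\omega\leq1 .$$
Integration by parts in $\tau$ and in $y$ shows that $K$ is negligible unless
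\begin{equation}\label{Ksupp}
|u+T\theta_*|\lesssim cT,\qquad|\theta_*z|\lesssim c|z|+\Lambda/R .
\end{equation}

Make a Whitney decomposition of the pairs $(x,\tilde x)$ into products of cubes of side $c\zeta$, where $\zeta=\omega,2\omega,4\omega,\ldots\lesssim1$. We arrange that $|x-\tilde x|\leq3\zeta$ on each product, and that $|x-\tilde x|\geq\zeta$ if $\zeta>\omega$. Cut the central variables into cubes of side $cT$. Discard the pairs of boxes on which (\ref{Ksupp}) never holds.

For each $\zeta$, a box is then paired with $O(1)$ others. As $q'\leq2$, it suffices to treat $G$ and $H$ supported in one pair of boxes. All differences $(z,u)$ between these boxes satisfy
\begin{equation}\label{S}
|u+T\theta_*|\lesssim cT,\quad|\theta_*z|\lesssim c\zeta,\quad|z|\leq3\zeta,\quad\text{and }|z|\geq\zeta\text{ if }\zeta>\omega .
\end{equation}
The constants here do not depend on $c$. After a translation, $|x|\lesssim\zeta$ on both boxes.

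\subsubsection{Part b): caps}

Let $\nu$ run through a maximal $\delta$-separated set of values of $(\tau/|\tau|)^+$, $\tau\in\operatorname{supp}a_2$. For each $\nu$, take a lattice of mesh $\omega/\zeta$ in $V_\nu$. A \emph{cap} is a pair $b=(\nu,y_b)$, where $y_b$ is a point of this lattice and $|y_b|\lesssim1$. Smooth partitions of unity give $B_T=\sum_bB_b$, where the amplitude of $B_b$ is non-negative and supported in a set
$$
\Omega_b\subset\{(y,\tau):\ |y|\lesssim1,\ |P_\nu y-y_b|\lesssim\omega/\zeta,\ |\Pi_\nu\tau|\lesssim1/\omega,\ \tau/R\in\operatorname{supp}a_2\}.
$$
The bound on $\Pi_\nu\tau$ comes from Lemma~\ref{lem_top}. The amplitude is smooth at scale $\omega/\zeta$ in $y$ and at scale $1/\omega$ in $\tau$.

For a given cap, the subscripts $1$ and $0$ denote components in $V_\nu$ and $V_\nu^\perp$. On $\Omega_b$ we have $|\tau_{10}|\lesssim1/\omega$, and $\tau_{11}$ is invertible with $|\tau_{11}^{-1}|\lesssim1/R$. Define the linear map
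$$
\pi_b(z,u)=\Big(\frac{P_\nu z}{\zeta\delta},\ \frac{\Pi_\nu(u+z\wedge y_b)}{\omega}\Big)\in V_\nu\times L_\nu^\perp .
$$
The next three lemmas are proved in Subsection~\ref{subsec_technical}.

\begin{lem}\label{lem_support}
In the region $|z_0|\lesssim\zeta$, the kernel of $B_b$ is negligible unless $|\pi_b(z,u)|\lesssim\Lambda$.
\end{lem}

\begin{lem}\label{lem_cap}
If $0\leq\eps\leq\frac2{v+1}$ and $G$ is supported where $|x_0|\lesssim\zeta$, then
$$\iint_{\Omega_b}|\hat G(\tau y,\tau)|^2\,dy\,d\tau\lesssim R^{-2+v\eps}\,T^{-(v-3)\eps}\|G\|_{q'}^2 .$$
\end{lem}

\begin{lem}\label{lem_overlap}
If $(z,u)$ satisfies (\ref{S}), then $|\pi_b(z,u)|\lesssim\Lambda$ for at most $O(\Lambda^{J+2k})$ caps $b$.
\end{lem}

Let $S_b$ be the Fourier multiplier with symbol
$$
\tilde a_2(\tau/R)\,\chi\big(\omega|\Pi_\nu\tau|/C\big)\,\chi\big(\zeta\delta|P_\nu(\xi-\tau y_b)|/C\big),
$$
where $\tilde a_2$ equals $1$ on the support of $a_2$ and has slightly larger support. It has four properties.
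\begin{itemize}
\item On $\Omega_b$ we have $|P_\nu\tau(y-y_b)|\lesssim R\omega/\zeta+1/\omega\lesssim1/(\zeta\delta)$. So $B_b(G,H)=B_b(S_bG,S_bH)$ if $C$ is large.
\item The symbol does not depend on $\xi_0$, so $S_b$ preserves the support condition $|x_0|\lesssim\zeta$.
\item The symbols have bounded overlap. Indeed, $\tau$ determines $\nu$ up to $O(1)$ choices by Lemma~\ref{lem_top}. Then $\xi$ determines $y_b$ up to $O(1)$ choices, by the bound on $\tau_{11}^{-1}$.
\item The kernel of $S_b$ is a measure of mass $O(1)$, and its mass in $\{|\pi_b|\geq\Lambda\}$ is $O(R^{-N})$. This is seen in the coordinates $(z,u+z\wedge y_b)$, which are dual to $(\xi-\tau y_b,\tau)$.
\end{itemize}

Let $E_{b,i}$, $i\in\mathbb Z^{2k+J}$, be the preimages under $\pi_b$ of the cubes of a unit grid. Lemma~\ref{lem_support}, the Cauchy--Schwarz inequality and Lemma~\ref{lem_cap} give, up to a negligible error,
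$$|B_T(G,H)|\lesssim R^{-2+v\eps}\,T^{-(v-3)\eps}\,\Sigma_{q'},$$
where
$$
\Sigma_p=\sum_b\sum_{|i-j|\lesssim\Lambda}\|\one_{E_{b,i}}S_bG\|_p\,\|\one_{E_{b,j}}S_bH\|_p .
$$
It remains to show that $\Sigma_p\lessapprox\|G\|_p\|H\|_p$ for $1\leq p\leq2$, when $G$ and $H$ are supported in our two boxes.

For $p=2$, this follows from the Cauchy--Schwarz inequality and the bounded overlap of the symbols. For $p=1$, the last property of $S_b$ gives
$$
\Sigma_1\lesssim\iint|G(X)||H(\tilde X)|\,\big(1+\#\{b:|\pi_b(\tilde X-X)|\lesssim\Lambda\}\big)\,dX\,d\tilde X ,
$$
and Lemma~\ref{lem_overlap} applies. Finally, $\Sigma_p$ is the norm in $\ell^1(L^p(\Rb^{2n}))$ of the family
$$\big(\one_{E_{b,i}}S_bG\otimes\one_{E_{b,j}}S_bH\big)_{b,i,j},$$
which is bilinear in $(G,H)$. Complex interpolation gives the bound for $1<p<2$. This proves Proposition~\ref{prop_model}, given the three lemmas.

\subsection{Proofs of the three lemmas}\label{subsec_technical}

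\subsubsection{Proof of Lemma~\ref{lem_support}}

The kernel is (\ref{Kmodel}), with the amplitude of $B_b$. Integration by parts in $y_1$ restricts us to $|P_\nu\tau z|\leq\Lambda\zeta/\omega$. Since $P_\nu\tau z=\tau_{11}z_1+O(\zeta/\omega)$, this means that $|z_1|\lesssim\Lambda\zeta\delta$.

Next integrate by parts in the variable $\omega\Pi_\nu\tau$. All derivatives of $T|\tau|$ in this variable are $O(1)$ on $\Omega_b$, because $T=R\omega^2$. This restricts us to $|\Pi_\nu(u+z\wedge y)|\leq\Lambda\omega$. Now
$$z\wedge(y-y_b)=z\wedge(y_1-y_b)+z_1\wedge y_0+z_0\wedge y_0 .$$
The first two terms are $O(\Lambda\omega)$, and the third lies in $L_\nu$. Hence $|\Pi_\nu(u+z\wedge y_b)|\lesssim\Lambda\omega$. Rapid decay for very large $(z,u)$ follows by integrating by parts in $y_1$ and in all of $\tau$. \qed

\subsubsection{Proof of Lemma~\ref{lem_cap}}

The shear $u\mapsto u+x\wedge y_b$ reduces us to $y_b=0$. The vector $\tau y$ has the components
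$$\xi_1=\tau_{11}y_1+\tau_{10}y_0,\qquad\xi_0=\tau_{00}y_0+\tau_{01}y_1 .$$
Here $|\tau_{01}y_1|\lesssim1/\zeta$, while $|x_0|\lesssim\zeta$. Expand $e^{-ix_0\cdot\tau_{01}y_1}$ in a Taylor series and absorb the powers of $x_0/\zeta$ into $G$. This allows us to replace $\xi_0$ by $\tau_{00}y_0$.

Change variables from $y_1$ to $\xi_1$, which gains a factor $R^{-2k}$. The variable $\vartheta=(\xi_1,\tau_{11},\tau_{10})$ stays in a fixed set of measure
$$\mathcal V\lesssim(\zeta\delta)^{-2k}R\,\omega^{-J}.$$
Let $G_\vartheta(x_0,u_{00})$ be the Fourier transform of $G$ in the variables dual to $\vartheta$. For fixed $\vartheta$, Corollary~\ref{cor_conv} bounds the integral in $(y_0,\tau_{00})$ by $\zeta^{d-\eps d(d+1)/2}\|G_\vartheta\|_{q'}^2$. The inequalities of H\"older, Minkowski and Hausdorff--Young give
$$\int\|G_\vartheta\|_{q'}^2\,d\vartheta\leq\mathcal V^\eps\Big(\int\|G_\vartheta\|_{q'}^q\,d\vartheta\Big)^{2/q}\lesssim\mathcal V^\eps\|G\|_{q'}^2 .$$
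So the inequality of the lemma holds with the constant
$$\Cc=R^{-2k}\big((\zeta\delta)^{-2k}R\,(R/T)^{J/2}\big)^\eps\,\zeta^{d-\eps d(d+1)/2}.$$

If $k=1$, then $d=v-2$ and $J=2d$, so
$$\Cc=R^{-2+v\eps}\,T^{-(v-3)\eps}\,\zeta^{d-\eps(d^2+d+4)/2}.$$
The exponent of $\zeta$ is non-negative, because $\eps\leq2/(d+3)$ and $d\geq2$.

If $k\geq2$, we use $\zeta\delta\geq1/R$ and $2k+1+J/2\leq kv$. They give $\Cc\lesssim R^{k(-2+v\eps)}T^{-\eps J/2}$. This suffices, since $v\eps\leq2$ and $J\geq2v-4$. \qed

\subsubsection{Proof of Lemma~\ref{lem_overlap}}

We absorb the constant of the hypothesis into $\Lambda$; the constants below then do not depend on $c$. Suppose that two caps $(\nu,y)$ and $(\tilde\nu,\tilde y)$ satisfy the hypothesis. Put
$$U=u+z\wedge y,\qquad\tilde U=u+z\wedge\tilde y .$$
By (\ref{S}), $-U/T$ and $-\tilde U/T$ are close to $\theta_*$. By Lemma~\ref{lem_top}, their top parts are within $O(\Lambda\delta)$ of $\nu$ and $\tilde\nu$ respectively. Hence
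\begin{equation}\label{O1}
T|\nu-\tilde\nu|\lesssim\Lambda\omega+\zeta|y-\tilde y| .
\end{equation}
We claim that also
\begin{equation}\label{O2}
\zeta|y-\tilde y|\lesssim\Lambda\omega+cT|\nu-\tilde\nu| .
\end{equation}

This is clear if $\zeta=\omega$, so assume $|z|\geq\zeta$. The matrix $U-\Pi_\nu U$ commutes with $P_\nu$. Therefore
$$|P_\nu Uz|\lesssim T|P_\nu z|+\Lambda\omega\zeta\lesssim\Lambda\omega\zeta ,$$
and likewise $|P_{\tilde\nu}\tilde Uz|\lesssim\Lambda\omega\zeta$. Moreover $|\tilde Uz|\lesssim cT\zeta$ by (\ref{S}). Thus
\begin{align*}
|P_\nu(U-\tilde U)z|&\leq|P_\nu Uz|+|P_{\tilde\nu}\tilde Uz|+|(P_\nu-P_{\tilde\nu})\tilde Uz|\\
&\lesssim\Lambda\omega\zeta+cT\zeta|\nu-\tilde\nu| .
\end{align*}
On the other hand, $(U-\tilde U)z=((y-\tilde y)\cdot z)z-|z|^2(y-\tilde y)$. We know that $|P_\nu z|\leq\Lambda\zeta\delta$, $P_\nu y=y$ and $P_{\tilde\nu}\tilde y=\tilde y$. So
$$P_\nu(U-\tilde U)z=-|z|^2(y-\tilde y)+O\big(\Lambda\zeta^2\delta+\zeta^2|\nu-\tilde\nu|\big).$$
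Comparing the two displays, and using $cT\geq1$, we obtain (\ref{O2}).

For small $c$, the inequalities (\ref{O1}) and (\ref{O2}) give $|\nu-\tilde\nu|\lesssim\Lambda\delta$ and $|y-\tilde y|\lesssim\Lambda\omega/\zeta$. The matrices $\nu$ are $\delta$-separated in a manifold of dimension $J$, and the lattices have dimension $2k$ and mesh $\omega/\zeta$. The bound on the number of caps follows. \qed

\medskip
This completes the proof of Theorem~\ref{thm_L2}, and hence of Theorem~\ref{mainthm}.

\end{document}
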